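# Low-Temperature Conductance of a Small Metallic Grain at Arbitrary Tunneling Strength and Gate Charge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semiclassical and instanton theories of a strongly coupled single-electron transistor break down below the renormalized charging energy. We determine the $T\to0$ asymptotics of the conductance in the Ambegaokar–Eckern–Schön model for every tunnel conductance $g$ and every gate charge. No expansion in $g$ or $1/g$ and no scaling hypothesis is used. We prove that half-integer gate charges are the only critical points. Elsewhere $G/G_{\rm cl}\simeq g\chi^2T^2/6$, where $\chi$ is a finite equilibrium susceptibility. At each critical point there is a peak of shape $y/\sinh y$, width proportional to $T\ln(1/T)$, and height $G/G_{\rm cl}\simeq\pi^2/[g\ln(1/T)]$.

---

Transport through a metallic grain between two tunnel junctions depends on the charging energy $E_C$, the gate charge $Q_g=eq$, and the dimensionless conductance $g=(h/e^2)(1/R_L+1/R_R)$ [1]. For $g\ll1$ the low-temperature behavior is well understood. Between the Coulomb peaks, cotunneling gives a conductance proportional to $T^2$ [2]. At the peaks two charge states are degenerate, and the conductance decreases logarithmically [3].

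For large $g$ the charge states overlap and these calculations do not apply. Golubev and Zaikin [4] treated this regime semiclassically and found a conductance modulated as $\cos2\pi q$. Their result has been refined by high-temperature and Monte Carlo calculations [5] and by one- and two-instanton corrections [6]. The analytic approaches all need temperatures above a scale proportional to $e^{-g/2}$.

No small parameter is available for passing through that scale. Burmistrov and Pruisken [7] joined the two perturbative limits into a flow diagram in which every transistor eventually reaches weak tunneling. The same picture follows from proposed exact solutions for the thermodynamics [8,9], which have numerical support but are unproved. Spohn and Zwerger [10] obtained rigorous bounds on phase correlations at $q=0$, assuming some decay to begin with. At noninteger $q$ the phase action is complex, so their inequalities cannot be used. To our knowledge, no derivation has excluded other infrared phases or other critical gate charges.

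Here we prove that there are none, and we obtain the conductance as $T\to0$ for all $g$ and $q$, Eqs. (29), (31) and (32). We first bound the entropy of the grain and deduce that its coupling to slow excitations vanishes. We then add these excitations shell by shell and use positivity to identify the surviving states. Finally, a correlation inequality valid at any $q$ takes us to finite temperature.

We use the standard model of a grain with many-channel junctions [1], in which electron-hole pairs act as Ohmic oscillators. We set $\hbar=k_B=1$ and take the bandwidth of the oscillators, which is finite but arbitrary, as the unit of energy. With an auxiliary infrared cutoff $\epsilon$, the Hamiltonian is

$$H_\epsilon=V+H_b-U\Phi^\dagger-U^\dagger\Phi,\qquad V=E_C(n-q)^2,\tag{1}$$

$$H_b=\int_\epsilon^1 d\omega\,\omega\,(a^\dagger_\omega a_\omega+b^\dagger_\omega b_\omega),\qquad \Phi=\int_\epsilon^1 d\omega\sqrt{\alpha\omega}\,(a^\dagger_\omega+b_\omega).$$

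Here $\alpha=g/4\pi^2>0$, and $U=e^{i\varphi}$ raises the integer $n$ by one. The physical model has $\epsilon=0$. The total charge $Q=n+\int(a^\dagger a-b^\dagger b)\,d\omega$ is conserved, and we call its eigenspaces sectors.

Let $E_\epsilon$ be the ground state energy. A hat will denote a Hamiltonian with its ground state energy subtracted. Completing the square gives $V+H_b\le C(1+\hat H)$. Throughout, $C$ and $c$ are positive constants that may depend on the parameters held fixed. The sign $\simeq$ means that the ratio tends to one.

Integrating out the oscillators at temperature $T=1/\beta$ gives

$$Z={\rm Tr}\,\mathcal T\exp\Big[-\int_0^\beta V\,dt+\int_0^\beta dt\int_{-\infty}^{\infty}ds\,J(s)\,U(t+\tfrac s2)U^\dagger(t-\tfrac s2)\Big],\tag{2}$$

with $J(s)=\alpha\int_\epsilon^1\omega e^{-\omega|s|}d\omega$. For $\epsilon=0$, the $\beta$-periodic sum of $J$ differs only at short times from the usual kernel $J_*(\tau)=\alpha(\pi T/\sin\pi T\tau)^2$.

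Define $F(\tau)=\langle U^\dagger(\tau)U(0)\rangle$ and $\chi(T)=\int_0^\beta F\,d\tau$. For $\epsilon>0$ we write $F_\epsilon$ and $\chi_\epsilon$. The Kubo formula [5,7] expresses the linear conductance through the positive spectral measure $\mu$ of $F$:

$$F(\tau)=\int e^{(1-2T\tau)x}d\mu(x),\qquad \frac G{G_{\rm cl}}=\int_{|x|<\beta/2}\frac{x}{\sinh x}\,d\mu(x),\tag{3}$$

where $G_{\rm cl}=1/(R_L+R_R)$.

We need a few elementary facts. The expansion of (2) in $J$ has nonnegative terms. It defines a probability distribution of charge histories $n(t)$ and tunneling lines with midpoints $t_i$ and signed lengths $s_i$. By Hölder's inequality for traces, every time-ordered correlator of $U$ and $U^\dagger$ is at most one. Hence the joint densities of distinct lines are at most $\prod J(s_i)$. Linear interpolation between two baths also gives

$$|\delta\ln Z|,\ |\delta F|\le\beta\|\delta J\|_1,\qquad|\delta E|\le\|\delta J\|_1 .\tag{4}$$

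The energy bound remains true if a term $-h\cos\varphi$ is added to (1). Removing the modes below $\epsilon$ has $\|\delta J\|_1=2\alpha\epsilon$. Applying (4) to a shift of all frequencies by $-\epsilon/2$ bounds the number $\mathcal N$ of quanta:

$$\epsilon\mathcal N\le2\hat H_\epsilon+4\alpha\epsilon\ln(1/\epsilon).\tag{5}$$

Traces over the oscillators are defined by discretization. Divide $[\epsilon,1]$ into cells of width $\delta\le\epsilon$. In $H_b$, replace $\omega$ by its mean over the cell with weight $\omega\,d\omega$. Only one pair of oscillators per cell then remains coupled, and we call these pairs a finite bath. The Hamiltonian changes by at most $\delta\,\mathcal N$, and $\|\delta J\|_1\le C\delta^2/\epsilon$. In particular, $\hat H_\epsilon$ has only finitely many states below $\epsilon/2$.

Our first task is to bound the entropy. We adapt the argument of Friedan and Konechny [11], keeping track of the bandwidth. For $\epsilon=0$ we have $J(s)=\alpha[1-\phi(|s|)]/s^2$ with $\phi(x)=(1+x)e^{-x}$. Given a positive periodic function $\rho(t)$, replace $V$ by $\rho V$ and $J$ by

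$$J_\rho(t,s)=\frac\alpha{s^2}\Big[1-\frac{\rho(t+s/2)\rho(t-s/2)}{\bar\rho^{\,2}}\,\phi(\bar\rho|s|)\Big],\tag{6}$$

where $\bar\rho$ is the mean of $\rho$ along the line.

A constant $\rho$ gives $Z(\rho\beta)$. The choice $\rho=(1-r^2)/(1-2r\cos2\pi Tt+r^2)$ leaves $Z$ unchanged. Indeed, this $\rho$ is the derivative of a Möbius map of the time circle. Such a change of variable preserves $J_*$ and produces exactly the second term of (6). Now put $\rho=1+rf(t)$. Since first variations with zero mean vanish, $\partial_r^2\ln Z|_{r=0}$ is zero for $f=\sqrt2\cos2\pi Tt$. For $f=1$ it equals $\beta^2\partial_\beta^2\ln Z$.

For these two functions, the ratio in (6) is $1+O(T^2s^2)$ and $\bar\rho=\rho(t)+O(T^2s^2)$. Thus, to second order in $r$,

$$\ln J_\rho=\ln J+rf(t)v_1(s)+\tfrac12r^2f(t)^2v_2(s),$$

with errors $O(T^2e^{-c|s|})$ in each coefficient. The functions $v_{1,2}$ are even, bounded and exponentially decreasing. Take $\ell=C\ln\beta$ and set

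$$\Theta(t)=-V(t)+\sum_{|s_i|<\ell}v_1(s_i)\delta(t-t_i).$$

The number of lines has root mean square $O(\beta)$, so

$$\partial_r^2\ln Z=[\sigma_f+O(T)]^2+\kappa+O(T).\tag{7}$$

Here $\sigma_f^2$ is the variance of $\int f\Theta\,dt$, and $\kappa=\langle\sum v_2(s_i)\rangle=O(\beta)$ is the same for both choices of $f$. The cosine therefore has $\sigma_{\cos}^2=-\kappa+O(T^{1/2})$. On the other hand,

$$\sigma_1^2-\sigma_{\cos}^2=\iint dt\,dt'\,[1-\cos2\pi T(t-t')]\,{\rm Cov}(\Theta(t),\Theta(t')).$$

At distances greater than $\ell$, the two insertions are mirror images lying in opposite half-circles. Their covariance is then nonnegative by reflection positivity.

Distances below $\ell$ contribute $O(T\ell^3)$, because the moments of $n(t)$ and of the number of line ends in a unit interval are bounded. For the line ends this follows from the bound on line densities. For $n(t)$ it then follows from

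$$\Big\langle\exp\Big[\mp2E_C\int_0^1(n-q)dt\Big]\Big\rangle=e^{E_C}F(\pm1)\le e^{E_C}.$$

Equation (7) now gives $\beta^2\partial_\beta^2\ln Z\ge-CT^{1/2}$. So $\ln Z+\beta E_0+C\beta^{-1/2}$ is convex. It is also $o(\beta)$, and hence nonincreasing. For large $\beta$ we obtain, uniformly in $q$,

$$\ln Z+\beta E_0\le C.\tag{8}$$

Next we show that (8) forbids ordering of the phase. (Related field-theoretic arguments for defects are discussed in [12].) In a field $-h\cos(\varphi+\vartheta)$ with $h>0$, concavity gives a ground state energy $E_0-mh+o(h)$, independent of $\vartheta$. We shall prove that $m=0$.

Take the finite bath with $\delta=\epsilon$ and put $K=\hat H/\epsilon$. At $\beta=1/\epsilon$ its free partition function is bounded, so (4) and (8) give ${\rm Tr}\,e^{-K}\le C$. Let $\epsilon\to0$ along a sequence on which the eigenvalues $\kappa_i$ of $K$ converge, as do the matrix elements of $U$ between its eigenvectors $\psi_i$. Discard any divergent eigenvalues. The limit consists of an operator $K$ with compact resolvent and a contraction $S$ on a separable space. The bound $\kappa_i\ge\ln i-C$ makes states of bounded energy uniformly compact. Therefore (4) implies, with an error uniform in $x>0$,

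$$\inf{\rm spec}\,[K-x\,{\rm Re}(e^{i\vartheta}S)]=-mx+O(1).\tag{9}$$

Let $x\to\infty$. Then ${\rm Re}(e^{i\vartheta}S)\le m$, and the minimizers in (9) have bounded $\langle K\rangle$. A limit of minimizers is a unit vector $\psi_\vartheta$ on which the value $m$ is attained.

The operator $S$ is normal. To see this, note that in units of $\epsilon$ the $k$th cell has frequency $\nu_k\simeq k$ and coupling $\lambda_k\simeq\sqrt{\alpha k}$. The equation of motion gives

$$a_k\psi_i=\lambda_k(K+\nu_k-\kappa_i)^{-1}U^\dagger\psi_i .\tag{10}$$

Define $B=\sum_{k=L}^{L^2}\nu_ka_k/(\lambda_kk\ln L)$, and let first $\epsilon\to0$ and then $L\to\infty$. By (10), $B\psi\to S^\dagger\psi$ for finite combinations $\psi$ of eigenvectors, while $[B,B^\dagger]\simeq1/(\alpha\ln L)\to0$. For unit vectors,

$$|\langle B\psi'|\psi\rangle|^2\le\|B^\dagger\psi\|^2=\|B\psi\|^2+[B,B^\dagger].$$

Hence $\|S\psi\|\le\|S^\dagger\psi\|$. The $b$ oscillators give the opposite inequality.

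It follows that $\|S\|=m$ and $S\psi_\vartheta=me^{-i\vartheta}\psi_\vartheta$. If $m>0$, these would be uncountably many orthogonal vectors, which is impossible. Thus $m=0$.

Return to the continuous bath and write $K_\epsilon=1+\hat H_\epsilon/\epsilon$. Since $m=0$, Eq. (4) gives $x\cos(\varphi+\vartheta)\le K_\epsilon+C$ for each $x$ and all sufficiently small $\epsilon$, with $C$ independent of $x$. So $\|K_\epsilon^{-1/2}UK_\epsilon^{-1/2}\|\to0$. Interpolating with $\|U\|=1$, we find

$$\eta(\epsilon)=\|K_\epsilon^{-1/4}UK_\epsilon^{-1/4}\|\to0\qquad(\epsilon\to0).\tag{11}$$

This supplies a small parameter at low energies, however large $g$ may be.

We can now lower the cutoff in steps, in the manner of Wilson and Pizzo [13]. Fix a large number $\Lambda$ and put $\epsilon_j=\Lambda^{-j}$. An index $j$ will refer to this cutoff. Before the next shell is coupled, the rescaled Hamiltonian is

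$$K^0=1+\Lambda(K_j-1)+H_{\rm shell}/\epsilon_{j+1}.$$

The rescaled shell field has norm at most $C$ between two factors $(1+\mathcal N_{\rm shell})^{-1/4}$. Also $K_j^{1/2}(1+\mathcal N_{\rm shell})^{1/2}\le K^0$. Consequently

$$(1-w_j)K^0\le K_{j+1}\le(1+w_j)K^0,\qquad w_j=C\eta(\epsilon_j)\to0.\tag{12}$$

By the min-max principle, each successive level $\xi$ of $K_j-1$ transforms as $\xi\to\min(\Lambda\xi,1)+O(w_j)$. A level that exceeds $1/\Lambda$ at a late step stays near one from then on. Every other level tends to zero.

Thus there is a finite number $d\ge1$ of *low states*, with energies $o(\epsilon_j)$, and the remaining spectrum lies above $\epsilon_j/2$. Let $P_j$ project on the low states and let $\Omega$ be the shell vacuum. The resolvent expansion gives

$$\|(K^0)^{1/2}(P_{j+1}-P_j\otimes|\Omega\rangle\langle\Omega|)\|\le Cw_j .\tag{13}$$

In particular, the charges of the low states are eventually independent of $j$.

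We must also follow an operator $O$ that acts only on the grain and on modes above $\epsilon_i$. For $j\ge i$ and a fixed $\nu=1/4$ or $1/2$, define

$$\|O\|_j=\|K_j^{-\nu}OK_j^{-\nu}\|,\qquad m_j=\|P_jOP_j\|,\qquad r_j=\|O-P_jOP_j\|_j .\tag{14}$$

Outside the low states, $K^0\ge\Lambda K_j/3$. The norm of an operator $X$ with $P_jXP_j=0$ is therefore multiplied in one step by at most $8(3/\Lambda)^\nu$. We choose $\Lambda$ so that this factor is below $1/4$. Together with (13), this gives

$$|m_{j+1}-m_j|\le Cw_j(m_j+r_j),\qquad r_{j+1}\le3m_j+\tfrac12r_j .\tag{15}$$

Fix $\Gamma\ge8$, and suppose that $r_i\le\Gamma m_i$ for some $i$ beyond a threshold that depends on $\Gamma$ but not on $O$. Induction in (15) then gives, for all $j\ge i$,

$$r_j\le\Gamma m_j,\qquad m_{j+1}=m_j[1+O(w_j)],\qquad m_j\ge\epsilon_j^{o(1)}m_i .\tag{16}$$

So these matrix elements decrease more slowly than any power of the cutoff. If instead $r_j>8m_j$ for all large $j$, then (15) gives $\|O\|_j\le C\epsilon_j^c$.

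Let us now identify the low states. We show first that *each sector contains at most one*. Fix a large $i$. Approximate the low states of $H_i$ by bounded wave functions involving finitely many values of $n$ and at most $p$ quanta. Their outer products span a space $\mathcal O$ of dimension $d^2$, on which $r_i\le m_i$. By (16), every matrix on the low states of $H_j$ equals $P_jOP_j$ for some $O\in\mathcal O$ with $\|O\|\le\epsilon_j^{-o(1)}m_j$.

In the basis of charge and occupation numbers, the off-diagonal elements of (1) are nonpositive. The kernel of $R=(1+\hat H_j)^{-1}$ therefore dominates each term of its expansion in the tunneling. Any charge-conserving transition made by $O$ can also be made by absorbing all quanta above $\epsilon_i$ and then emitting new ones. This takes at most $2p$ tunneling events. If the modes below $\epsilon_i$ carry energy at most $W\ge1$, each energy denominator is at most $CW$.

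Let $\psi,\psi'$ be nonnegative vectors in one sector, with bounded norm and bounded $\langle H_b\rangle$. Their components with energy above $W$ have weight at most $C/W$. Hence

$$|\langle\psi'|O|\psi\rangle|\le C\|O\|\big[W^{2p+1}\langle\psi'|R|\psi\rangle+W^{-1}\big].\tag{17}$$

Suppose a sector had two low states. By continuity, some real normalized combination $\psi=\psi_+-\psi_-$ would have positive and negative parts of equal norm. Taking the absolute value does not raise the energy, so both parts have energy $o(\epsilon_j)$. Thus $\|K_j^{1/2}(1-P_j)\psi_\pm\|\to0$. Choose $O$ with $P_jOP_j=P_j|\psi_+\rangle\langle\psi_-|P_j$. Then $\langle\psi_+|O|\psi_-\rangle\to1/4$ by (16). However,

$$\langle\psi_+|R|\psi_-\rangle=\langle\psi_+|R-1|\psi_-\rangle\le\epsilon_j .$$

With $W=\epsilon_j^{-1/(2p+2)}$, this contradicts (17).

To compare different sectors we need a second kind of positivity, in the spirit of Lieb and Mattis and of Griffiths [14]. A finite bath consists of isotropic planar oscillators. A real orthogonal transformation turns it into a chain with only its first site coupled to the grain. Use polar coordinates $(\varrho_x,\varphi_x)$, with $\varrho_0=1$ and $\varphi_0=\varphi$. The couplings are $-t_x\varrho_{x-1}\varrho_x\cos(\varphi_x-\varphi_{x-1})$, and we can arrange that $t_x>0$.

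Consider two sectors $k$ and $l$, with $k$ at least as close to $q$ as $l$. By charge conjugation we may take $k>l$. Put $\bar q=(k+l)/2$ and $\gamma=q-\bar q\ge0$. Let $h_x$ be $n-\bar q$ plus the angular momenta of the first $x$ sites. For a chain of length $L$,

$$H=E_C(h_0-\gamma)^2+H_{\rm rad}+\sum_{x=1}^L\Big[\frac{(h_x-h_{x-1})^2}{2\varrho_x^2}-\frac{t_x\varrho_{x-1}\varrho_x}{2}(\Sigma_{x-1}+\Sigma_{x-1}^\dagger)\Big].\tag{18}$$

Here $H_{\rm rad}$ contains the radial kinetic and harmonic energies, and $\Sigma_x$ raises $h_x$ by one. The two sectors correspond to $h_L=\pm(k-l)/2$.

For each $h_x$ use the parity basis $(|h\rangle\pm|-h\rangle)/\sqrt2$ with $h>0$, together with $|0\rangle$ when that value occurs. In this basis $h_x$ has nonnegative entries and $h_x^2$ is diagonal. The off-diagonal entries of $\Sigma_x+\Sigma_x^\dagger$ are also nonnegative. All off-diagonal terms of (18) are therefore nonpositive.

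Let $\psi=\psi_+-\psi_-$ be a real ground state in sector $l$, with its positive and negative parts now taken in this basis. Its two parity components at site $L$ are opposite. Hence $|\psi|=\psi_++\psi_-$ lies in sector $k$, and its energy is no greater. *The sector ground energies are thus ordered by distance from $q$.*

Suppose both sectors contain low states. Take the finite bath to be an arbitrarily fine discretization of $H_j$, so that $\psi_\pm$ have energies $o(\epsilon_j)$. Define

$$Y=\langle\psi_+|e^{-\tau_1\hat H}U^{\mp1}e^{-\tau_2\hat H}U^{\pm1}e^{-\tau_3\hat H}|\psi_-\rangle,\qquad t=\tau_1+\tau_2+\tau_3.\tag{19}$$

We claim that for $\gamma>0$,

$$|\langle\psi_+|n|\psi_-\rangle|\le C\epsilon_j^c,\qquad|Y|\le C\epsilon_j^ce^{Ct}.\tag{20}$$

The first bound holds because replacing $\psi$ by $|\psi|$ lowers the energy by at least $8E_C\gamma\langle\psi_+|h_0|\psi_-\rangle\ge0$.

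For the second bound, note that conjugation by $U^{\pm1}$ shifts $q$ by $\mp1$. Thus $Y=e^{O(t)}\mathcal Y(1)$, where

$$\mathcal Y(z)=\langle\psi_+|\mathcal T\exp\Big\{-\int_0^t[H(\bar q)-E-2E_Cz\gamma(\tau)h_0]\,d\tau\Big\}|\psi_-\rangle .$$

Here $E$ is the ground energy at $q$, and $\gamma(\tau)$ equals $\gamma\mp1$ on the middle interval and $\gamma$ elsewhere. The function $\mathcal Y$ is entire, and $|\mathcal Y|\le e^{Ct}$ for $|z|\le2$. For $|z|\le\gamma/(1+\gamma)$, positivity of the terms in its expansion in $h_0$ gives

$$|\mathcal Y(z)|\le e^{Ct}\langle\psi_+|e^{-t\hat H}|\psi_-\rangle\le t\epsilon_je^{Ct}.$$

Hadamard's three-circles theorem now proves (20).

These bounds conflict with the fact that the charge distinguishes the sectors. Let $A$ be the charge of the grain and of the modes above $\epsilon_i$, and let $A_k$ be its expectation in the low state of $H_j$ with charge $k$. With $\nu=1/2$, the contraction used in (15) gives $\|Q\|_{i+1}\le C+\|Q\|_i/4$, so $\|Q\|_i$ is bounded. At level $i$ we have $A=Q$. If $d\ge2$, all combinations of $A$ and $1$ therefore satisfy $r_i\le\Gamma m_i$, with $\Gamma$ independent of $i$. Fix a large $i$. By (16), the spread $D_j=\max_kA_k-\min_kA_k$ is at least $\epsilon_j^{o(1)}$.

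To estimate $\langle\psi_+|A-n|\psi_-\rangle$, replace $\psi_\pm$ by $e^{-t\hat H}\psi_\pm$. Since $|A-n|\le C(1+\hat H)$, the error is at most $C\sqrt{(1+t)\epsilon_j}$. For each mode above $\epsilon_i$, with frequency $\omega$ and coupling $\lambda$, use

$$a\,e^{-t\hat H}=e^{-t(\hat H+\omega)}a+\lambda\int_0^tds\,e^{-s(\hat H+\omega)}U^\dagger e^{-(t-s)\hat H}$$

and its analog for $b$. Contributions containing the first term are $O(e^{-\epsilon_it})$. What remains is an integral of amplitudes (19) with bounded total weight. Choose $t$ to be a small multiple of $\ln(1/\epsilon_j)$. Then (20) gives $\langle\psi_+|A|\psi_-\rangle=O(\epsilon_j^c)$.

The expectations of $A$ in $|\psi|$ and in $\psi$ thus differ by $O(\epsilon_j^c)$. By (16), applied to $A$ minus the midpoint of its spread, they equal $A_k+o(D_j)$ and $A_l+o(D_j)$. So (20) implies

$$A_k-A_l=o(D_j).\tag{21}$$

This holds for every pair of low sectors with $k+l\ne2q$. If there were three or more low sectors, such pairs would connect all of them, giving $D_j=o(D_j)$. The same contradiction arises for two low sectors with $k+l\neq2q$. By the ordering of energies, the sectors nearest to $q$ are always low. We conclude that *there is exactly one low state unless $q$ is a half-integer, in which case there are exactly two*.

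We turn to the doublet at $q=1/2$. Its states $|0\rangle$ and $|1\rangle$ are exactly degenerate by charge conjugation. We choose them nonnegative in the occupation basis and put

$$u_j=\langle1|U|0\rangle,\qquad p_j=\langle1|h_0|1\rangle=-\langle0|h_0|0\rangle,\qquad h_0=n-\tfrac12 .$$

Neither quantity can fall as a power of $\epsilon_j$. For $u_j$, choose $O\in\mathcal O$ with $P_jOP_j=|1\rangle\langle0|$. Apply (17) to $U^\dagger O$ between $U^\dagger|1\rangle$ and $|0\rangle$. This gives $1\le\epsilon_j^{-o(1)}(W^{2p+1}u_j+W^{-1})$ for all $W\geq1$, so $u_j\ge\epsilon_j^{o(1)}$.

For $p_j$, return to (18) with $k=1$, $l=0$ and $\gamma=0$. Now $\psi_\pm$ are exact ground states with opposite parity under the reversal of all $h_x$. Only odd orders in $h_0$ contribute to (19). Write $h_0=\sigma|h_0|$. The sign $\sigma$ permutes the parity basis, and $\sigma H\sigma-H$ is diagonal with modulus at most $t_1\varrho_1=2|\Phi|$. Move all factors $\sigma$ to the left, and set $v=2|\Phi|+2E_C|h_0|$. Then

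$$|Y|\le\langle\psi_+|\sigma e^{-t(\hat H-v)}|\psi_-\rangle\le\langle\psi_+|\sigma|\psi_-\rangle^{1/2}e^{Ct}.$$

The last step is the Schwarz inequality for the positive sum over paths, together with $\hat H-2v\ge-C$. In the limit of fine discretization,

$$0\le\langle\psi_+|\sigma|\psi_-\rangle\le2\langle\psi_+|h_0|\psi_-\rangle=p_j .$$

Thus $p_j\ge0$. A power-law decay of $p_j$ would give (20), and hence the contradiction (21).

Both $U$ and $h_0$ therefore satisfy (16) with $\nu=1/4$. In particular $w_j\le Cu_j$. For $O=U^{\pm1}$ or $h_0$, let $\zeta_j=\|K_j^{-1/4}(1-P_j)OP_j\|$. Equation (13) gives $\zeta_{j+1}\le\zeta_j/2+Cu_jm_j$, so $\zeta_j=O(u_jm_j)$. Transitions out of the doublet are therefore of higher order.

Write the unnormalized new states as $|k\rangle\Omega+\xi_k$, with $\xi_k$ orthogonal to $|k\rangle\Omega$. Perturbation theory gives

$$\xi_0=u_j|1\rangle\int_{\rm shell}d\omega\sqrt{\frac\alpha\omega}\,b_\omega^\dagger\Omega,\qquad\xi_1=u_j|0\rangle\int_{\rm shell}d\omega\sqrt{\frac\alpha\omega}\,a_\omega^\dagger\Omega,\tag{22}$$

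with errors $O(u_j^2)$ in the norm $\|(K^0)^{1/2}\cdot\|$. Each displayed correction has squared norm $\alpha u_j^2\ln\Lambda$ and reverses the sign of $\langle h_0\rangle$. They contain different kinds of quanta, so $U$ does not connect them. The components of $\xi_k$ without shell quanta lie outside the doublet, and they change matrix elements by $O(u_j^2\zeta_j)$. After normalization,

$$\frac{u_{j+1}}{u_j}=1-\alpha u_j^2\ln\Lambda+O(u_j^3),\qquad\frac{p_{j+1}}{p_j}=1-2\alpha u_j^2\ln\Lambda+O(u_j^3).\tag{23}$$

Since $u_j\to0$, the first relation gives $u_j^{-2}\simeq2\alpha j\ln\Lambda$. Then $\sum u_j^3$ converges, and we obtain

$$u_j^2\simeq\frac1{2\alpha\ln(1/\epsilon_j)},\qquad\frac{2E_Cp_j}{u_j^2}\to\tilde E,\qquad0<\tilde E<\infty .\tag{24}$$

It remains to restore the temperature and remove the cutoff. Suppose first that $M=\epsilon/T$ is large and at least $\ln^{1/4}(1/\epsilon)$. Let $P$ project on one or two levels of $\hat H_\epsilon$ below $\epsilon/10$, all other levels lying above $\epsilon/3$. Then, for $0\le\tau\le\beta/2$,

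$$F_\epsilon(\pm\tau)=\frac{{\rm Tr}\,Pe^{-(\beta-\tau)\hat H_\epsilon}U^{\mp1}e^{-\tau\hat H_\epsilon}U^{\pm1}}{{\rm Tr}\,Pe^{-\beta\hat H_\epsilon}}+O(e^{-cM}).\tag{25}$$

To prove this, discretize with $\delta=\epsilon e^{-\theta M}$, where $\theta$ is a small constant. By (4), (5) and perturbation theory, both sides change by $O(e^{-cM})$, and the other levels stay above $\epsilon/4$. At inverse temperature $\theta\beta$ the free partition function of the finite bath is bounded. So (4) and (8) give ${\rm Tr}\,e^{-\theta\beta\hat H}\le Ce^{C\theta M}$. For small $\theta$, the gap then yields ${\rm Tr}(1-P)e^{-\beta\hat H/2}\le Ce^{-cM}$, which is (25).

Let $J_<$ be the periodic kernel of the modes below $\epsilon$, and let $*$ denote convolution on the time circle. Their effect obeys

$$|F-F_\epsilon|\le F_\epsilon*J_<*F.\tag{26}$$

Inequalities of this type are known for ferromagnetic rotors [15]. We prove (26) by path switching as in [16], observing that the couplings need not be symmetric.

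Divide time into steps $\tau_0$. Represent the charging term by forward and backward bonds with weights $e^{\pm2E_Cq\tau_0}/(4E_C\tau_0)$. Their Fourier coefficients are $I_n(1/2E_C\tau_0)\,e^{2E_Cq\tau_0n}$, which reproduce $V$ up to a constant as $\tau_0\to0$. Expansion in all bonds gives a sum over directed multigraphs with positive weights. A correlator corresponds to a unit flow from a site $x$ to a site $x'$.

Take a red copy of the full model and a blue copy without $J_<$. After multiplication by both partition functions, $F$ counts pairs in which red carries the flow, and $F_\epsilon$ counts pairs in which blue carries it. For a fixed union with labeled edges, all admissible colorings have the same weight. The $J_<$ edges are always red.

Orient red edges forward and blue edges backward, and attach external half-edges at $x$ and $x'$. At each vertex, pair incoming with outgoing half-edges uniformly. The number of pairings depends only on the degrees in the union. Each pairing defines a trail joining $x$ and $x'$. If the trail contains no $J_<$ edge, exchanging colors along it is a weight-preserving bijection between the two kinds of pairs. These contributions cancel in $F-F_\epsilon$.

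Otherwise, exchange colors up to the first $J_<$ edge $z\to z'$ and delete that edge, keeping its ends as external half-edges. For either kind of pair, blue now carries a flow from $x$ to $z$, and red carries one from $z'$ to $x'$. For each kind this map is injective and extracts the factor $J_<(z-z')$. Each uncanceled sum is therefore bounded by the right side of (26), and so is their difference. This proves (26). Integrating over $\tau$ gives

$$\big|\chi(T)^{-1}-\chi_\epsilon(T)^{-1}\big|\le2\alpha\epsilon .\tag{27}$$

We are now ready to calculate the conductance. Let $q$ differ from a half-integer, and fix a small $\epsilon=\epsilon_j$. There is a single low state, so $PUP=0$. By (25),

$$F_\epsilon(\tau)\le e^{-\epsilon|\tau|/2}+Ce^{-c\epsilon\beta}\qquad(|\tau|\le\beta/2),$$

and $\chi_\epsilon(T)$ tends to a positive limit $\chi_\epsilon\le C\eta(\epsilon)^2/\epsilon$. Thus $\kappa_\epsilon=2\alpha\epsilon\chi_\epsilon$ tends to zero with $\epsilon$. Equation (27) shows that $\chi(T)$ has a finite positive limit $\chi(q)=\lim_{\epsilon\to0}\chi_\epsilon$.

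Put $\Pi=F_\epsilon*J_<$. Its integral tends to $\kappa_\epsilon$, it is bounded by $C/\tau^2$, and $\Pi\simeq\chi_\epsilon J_*$ when $|\tau|$ is of order $\beta$. Iterating (26) gives $F\le\sum_{k\ge0}\Pi^{*k}*F_\epsilon$. In a $k$-fold convolution, at least one argument has size $|\tau|/k$ or more, and $J_*(\tau/k)\le k^2J_*(\tau)$. Hence $F\le C/\tau^2$, and at fixed $T\tau$,

$$\limsup_{T\to0}F/J_*\le\chi_\epsilon^2\sum_{k\ge1}k^3\kappa_\epsilon^{k-1}.$$

The right side tends to $\chi(q)^2$ as $\epsilon\to0$.

For a lower bound, apply the Schwarz inequality to the correlator of $U^\dagger$ with the part of $\Phi$ below $\epsilon$. After Gaussian integration it reads

$$(F*J_<)^2\le F\,(J_<+J_<*F*J_<).$$

At fixed $T\tau$, the upper bounds just obtained give $F*J_<\ge[\chi(q)-o(1)]J_*$ and $J_<*F*J_<\le C\epsilon J_*$. Letting $T\to0$ and then $\epsilon\to0$, we find

$$F(\tau)\simeq\chi(q)^2J_*(\tau)\qquad(0<T\tau<1).\tag{28}$$

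This is a relation of the Shiba type [17]. Its analog for the $q=0$ lattice model was conjectured in [10].

Convergence of Laplace transforms on an interval around zero implies weak convergence of the measures. Thus $d\mu/T^2\to2\alpha\chi(q)^2(x/\sinh x)\,dx$. Using $\int x^2dx/\sinh^2x=\pi^2/3$ in (3), we arrive at our first main result. For every $g>0$ and every $q$ that is not a half-integer,

$$\boxed{\ \frac G{G_{\rm cl}}\simeq\frac g6\,\chi(q)^2\,T^2,\qquad0<\chi(q)<\infty\ }\tag{29}$$

Near $q=1/2$ the Hamiltonian contains the additional term $-2E_C(q-\tfrac12)h_0$. Put $\Delta_j=4E_Cp_j(q-\tfrac12)$. By (16), the size of this term relative to $\epsilon_jK_j$ is $O(|\Delta_j|/\epsilon_j)$. When this ratio tends to zero, the doublet has splitting $\simeq\Delta_j$ and transition amplitude $\simeq u_j$. The other states contribute $O(u_j^2/\epsilon_j)$ to $\chi_\epsilon$.

Choose $j$ so that $M=\epsilon_j/T$ lies between $\ln^{1/4}(1/T)$ and $\Lambda\ln^{1/4}(1/T)$. Let $T\to0$ with $\Delta_j/T\to y$. Then (25) gives $\chi_\epsilon(T)=O(\beta u_j^2)$. Since $Mu_j^2\to0$, Eq. (27) gives the same bound for $\chi(T)$. Also $J_<\le C\epsilon_j^2$, so (26) yields $|F-F_\epsilon|\le CM^2u_j^4=o(u_j^2)$. Therefore, at fixed $0<T\tau<1$,

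$$F(\tau)\simeq u_j^2\,\frac{e^{y(T\tau-1/2)}}{2\cosh(y/2)} .\tag{30}$$

The measure $\mu/u_j^2$ concentrates at $x=-y/2$. Equations (3) and (24) now give our second main result. For every $g>0$, as $T\to0$ at fixed $y$,

$$\boxed{\ \frac G{G_{\rm cl}}\simeq\frac{\pi^2}{g\ln(1/T)}\,\frac y{\sinh y},\qquad y=\frac{4\pi^2\tilde E\,(q-\frac12)}{g\,T\ln(1/T)}\ }\tag{31}$$

The constant $\tilde E$ is fixed by the same susceptibility that enters (29). For $q\to1/2$, choose $j$ with $|\Delta_j|/\epsilon_j$ of order $j^{-1/2}$, and take $T\to0$ in (25). This gives $\chi_\epsilon\simeq u_j^2/|\Delta_j|$ and $\epsilon_j\chi_\epsilon\to0$. By (24) and (27),

$$\chi(q)\simeq\frac1{2\tilde E\,|q-\frac12|}.\tag{32}$$

The single equilibrium function $\chi(q)$ thus determines both the valleys and the peaks. The peak height is

$$G\simeq\frac{e^2}{h}\,\frac{R_LR_R}{(R_L+R_R)^2}\,\frac{\pi^2}{\ln(1/T)},$$

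which depends on the junctions only through their asymmetry. The ratio of valley to peak conductance vanishes as $T^2\ln(1/T)$. The weak modulation found in [4] therefore becomes complete at low temperature, however strong the tunneling.

For $g\ll1$ one has $\chi\approx[E_C(1-2q)]^{-1}+[E_C(1+2q)]^{-1}$ and $\tilde E\approx E_C$. Our formulas then agree with [2,3]. For $g\gg1$ and infinite bandwidth, Lukyanov and Werner [9] conjectured that $\chi=2\pi q/(gE^*\sin2\pi q)$ for $|q|<1/2$, with $E^*\approx g^2E_Ce^{-g/2}/2\pi^2$. If this expression is accepted, then $\tilde E=gE^*$ and (29) becomes

$$\frac G{G_{\rm cl}}\approx\frac1{6g}\Big(\frac{2\pi q}{\sin2\pi q}\Big)^2\Big(\frac T{E^*}\Big)^2 .$$

Equations (29), (31) and (32) do not rely on that conjecture.

We close with the range of validity. Our results are limits as $T\to0$ at fixed $g$, $E_C$ and bandwidth. They concern the model (1), which neglects the level spacing of the grain and the finite number of channels. The proof of (11) uses compactness and gives no estimate of the temperature at which the asymptotic laws set in. For large $g$ one expects it to be of order $E^*$. We have not obtained the conductance in the crossover region $T\sim E^*$, which separates our results from those of [4,6].

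**References**

[1] V. Ambegaokar, U. Eckern and G. Schön, Phys. Rev. Lett. **48**, 1745 (1982); G. Schön and A. D. Zaikin, Phys. Rep. **198**, 237 (1990).

[2] D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **65**, 2446 (1990).

[3] K. A. Matveev, Sov. Phys. JETP **72**, 892 (1991); H. Schoeller and G. Schön, Phys. Rev. B **50**, 18436 (1994).

[4] D. S. Golubev and A. D. Zaikin, JETP Lett. **63**, 1007 (1996), cond-mat/9605133. Their $\alpha_t$ equals $g/4$.

[5] G. Göppert and H. Grabert, Phys. Rev. B **58**, R10155 (1998); G. Göppert, B. Hüpper and H. Grabert, cond-mat/0008231.

[6] A. Altland, L. I. Glazman, A. Kamenev and J. S. Meyer, Ann. Phys. (N.Y.) **321**, 2566 (2006); I. S. Burmistrov, arXiv:1607.04051.

[7] I. S. Burmistrov and A. M. M. Pruisken, Phys. Rev. Lett. **101**, 056801 (2008); Phys. Rev. B **81**, 085428 (2010).

[8] S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004); S. L. Lukyanov, A. M. Tsvelik and A. B. Zamolodchikov, Nucl. Phys. B **719**, 103 (2005).

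[9] S. L. Lukyanov and P. Werner, J. Stat. Mech. P11002 (2006).

[10] H. Spohn and W. Zwerger, J. Stat. Phys. **94**, 1037 (1999).

[11] D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).

[12] G. Cuomo and S. Zhang, arXiv:2306.00085.

[13] K. G. Wilson, Rev. Mod. Phys. **47**, 773 (1975); A. Pizzo, Ann. Henri Poincaré **4**, 439 (2003).

[14] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962); R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).

[15] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); V. Rivasseau, *ibid.* **77**, 145 (1980).

[16] D. van Engelenburg and M. Lis, arXiv:2110.09465.

[17] H. Shiba, Prog. Theor. Phys. **54**, 967 (1975); M. Sassetti and U. Weiss, Phys. Rev. Lett. **65**, 2262 (1990).
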